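\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Partial simultaneous embeddings of many planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2015, Dujmovi\'c showed that any $r$ planar graphs on a common set of $n$ vertices have crossing-free straight-line drawings in which $\Omega(n^{1/4^{r-1}})$ vertices occupy the same position in all $r$ drawings. We determine the rate at which this exponent has to decay: the best possible exponent is $2^{-r\pm O(\log r)}$.

The exponential loss comes only from the need to order the vertices consistently. We prove that any $r$ planar graphs have a common free set of size $n^{\Omega(r^{-5})}$, where the previously known exponent was exponentially small in $r$. This cannot be improved beyond $n^{O(1/r)}$.
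\end{abstract}

\section{Introduction}

By F\'ary's theorem, every planar graph can be drawn with straight edges and no crossings. Throughout, the word \emph{drawing} refers to such a drawing. Brass et al.\ \cite{Brass} asked when several planar graphs on the same vertex set have drawings that agree on the position of every vertex. They showed that this is always possible for two paths, but not for three.

Since full agreement is rare, Evans, Kusters, Saumell and Speckmann \cite{EKSS} proposed to ask for agreement on as many vertices as possible. Say that a set $S$ of vertices is \emph{shared} by the planar graphs $G_1,\dots,G_r$ if these graphs have drawings in which each vertex of $S$ has the same position. Such drawings form a \emph{partial simultaneous geometric embedding}. Let $s_r(n)$ be the largest $s$ such that any $r$ planar graphs on a common set of $n$ vertices share a set of size $s$. We are interested in how $s_r(n)$ depends on the number of graphs.

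Two trees, and even two outerplanar graphs, share a set of linear size \cite{EKSS,Barba}. For general planar graphs, Dujmovi\'c \cite{Duj} proved that
$$s_r(n)=\Omega\big(n^{1/4^{r-1}}\big)\quad\mbox{for every } r\geq 2,$$
see also the survey of Dujmovi\'c and Morin \cite{DM}. The proof takes two square roots for every additional graph. To our knowledge, it was not known whether either of them is necessary, or even whether the exponent has to decay exponentially. Our main theorem shows that exactly one of them is needed.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for every $r\geq 2$ and all sufficiently large $n$,
$$n^{c\,r^{-5}2^{-r}}\leq s_r(n)\leq n^{C\,r^{2}2^{-r}}.$$
\end{theorem}

We do not determine the polynomial factor, and for small $r$ the lower bound of \cite{Duj} remains better than ours.

A sequence $v_1,\dots,v_s$ of vertices of a planar graph $G$ is \emph{free} if for all reals $x_1<\dots<x_s$ and $y_1,\dots,y_s$, there is a drawing of $G$ with $v_i$ at $(x_i,y_i)$ for every $i$. A set is free if some ordering of it is free. Building on work of Bose et al.\ \cite{Bose}, it was shown that every set $X$ of vertices contains a free subset of size $\Omega(\sqrt{|X|})$, see \cite{Duj,DM}. Iterating this gives a set of size $\Omega(n^{1/2^r})$ that is free in each of $r$ given graphs. This accounts for one square root per graph. The other one comes from the Erd\H{o}s--Szekeres theorem \cite{ES}, which is used to make the $r$ free orderings agree.

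Our main step is to remove the first loss almost entirely.

\begin{theorem}\label{thm:free}
For any $r$ planar graphs on a common set of $n$ vertices, there is a set of at least $\frac14 n^{1/(2500r^5)}$ vertices that is free in each of them.
\end{theorem}

The second loss cannot be removed, even though the shared vertices may be placed anywhere in the plane. This is already the case for very simple graphs. The \emph{cube of a path} is obtained from a path by joining any two vertices at distance at most $3$. It is planar and has maximum degree at most $6$.

\begin{theorem}\label{thm:shared}
Let $r\geq 2$ and $n\geq 2^{2^{r-1}}$. There are $r$ cubes of paths on a common set of $n$ vertices that share no set of more than $n^{76r^2/2^r}$ vertices.
\end{theorem}

We also show that the exponent in Theorem \ref{thm:free} has to decay polynomially.

\begin{theorem}\label{thm:free_upper}
There is a constant $C$ such that for all $r$ and $n$, some $r$ planar graphs on a common set of $n$ vertices have no common free set of more than $Cn^{C/r}$ vertices.
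\end{theorem}

Finally, the lower bound in Theorem \ref{thm:main} still holds if the position of every vertex is prescribed in advance. In other words, $r$ planar graphs can be untangled while keeping the same $n^{\Omega(r^{-5}2^{-r})}$ vertices fixed, see Theorem \ref{thm:untangle}.

Section \ref{sect:prelim} collects the facts we need about free sets and Schnyder woods. The constructions for Theorems \ref{thm:shared} and \ref{thm:free_upper} are given in Section \ref{sect:upper}. We prove Theorem \ref{thm:free} in Section \ref{sect:free}, and deduce Theorem \ref{thm:main} in Section \ref{sect:main}.

\section{Preliminaries}\label{sect:prelim}

A \emph{triangulation} is a maximal planar graph on at least four vertices, with a fixed embedding. A set of vertices is \emph{connected} if it induces a connected subgraph.

\subsection{Free sets}

Subsequences and reversals of free sequences are free, and a free set stays free when edges are deleted. We use the following result of Da Lozzo, Dujmovi\'c, Frati, Mchedlidze and Roselli \cite{DaLozzo} and Dujmovi\'c, Frati, Gon\c{c}alves, Morin and Rote \cite{DFGMR}, see also \cite{DM}.

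\begin{theorem}\label{thm:curve}
Let $G$ be a graph embedded in the plane. Let $\gamma$ be a simple closed curve that passes through the interior of some face, and meets each edge, endpoints included, in at most one point. Then the set of vertices on $\gamma$ is free in $G$.
\end{theorem}

It will be convenient to have a version without curves.

\begin{lemma}\label{lemma:minor}
Let $S$ be an independent set in a triangulation $G$. Suppose that there are disjoint connected sets $F,F'\subset V(G)\setminus S$ such that every vertex of $S$ has a neighbour in both. Then $S$ is free.
\end{lemma}

\begin{proof}
The neighbours of each $s\in S$ form a cycle that avoids $S$, so $G-S$ is connected. Hence we can enlarge $F$ and $F'$, one vertex at a time, until they partition $V(G)\setminus S$. Both $F\cup S$ and $F'$ are connected, so the edges between them form a cycle of the dual graph. Draw this cycle as a simple closed curve $\gamma$ that crosses each of these edges once and otherwise runs inside faces.

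Let $s\in S$. The neighbours of $s$ in $F'$ are consecutive around $s$. Otherwise, $s$ and a path in $F$ would form a cycle that separates two vertices of $F'$. So $\gamma$ enters the union of the faces at $s$ once, crosses the edges from $s$ to $F'$ one after the other, and leaves. Replace this part of $\gamma$ by two arcs that meet at $s$, one in the face of entry and one in the face of exit. No face contains two vertices of $S$, so we can do this for all $s\in S$ at once. The resulting curve contains $S$ and satisfies the conditions of Theorem \ref{thm:curve}.
\end{proof}

\subsection{Schnyder woods}

Let $G$ be a triangulation with outer vertices $a_1,a_2,a_3$, and call the other vertices \emph{inner}. The letters $g,h,k$ always stand for $1,2,3$ in some order. Schnyder \cite{Schnyder} proved that one can assign to every inner vertex $v$ three paths $P_1(v),P_2(v),P_3(v)$ with the following properties.

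\begin{itemize}
\item[(S1)] $P_k(v)$ goes from $v$ to $a_k$ through inner vertices, and any two of the three paths meet only in $v$. If $u$ is an inner vertex of $P_k(v)$, then $P_k(u)$ is the part of $P_k(v)$ that starts at $u$.
\item[(S2)] Let $R_k(v)$ be the closed region bounded by $P_g(v)$, $P_h(v)$ and the edge $a_ga_h$. If $u\neq v$ is an inner vertex in $R_k(v)$, then $R_k(u)\subsetneq R_k(v)$.
\end{itemize}

Let $R_k(a_k)$ be the whole outer triangle together with its interior, and let $R_g(a_k)=R_h(a_k)=\{a_k\}$. Write $u\leq_k v$ if $u\in R_k(v)$. By (S2), each $\leq_k$ is a partial order on $V(G)$. For any two vertices $u,v$, we have $u\leq_k v$ for some $k$. If $v$ is inner, then
\begin{equation}\label{equ:path}
z\in P_k(v)\quad\Longleftrightarrow\quad z\leq_g v\ \mbox{ and }\ z\leq_h v\quad\Longrightarrow\quad v\leq_k z.
\end{equation}
The last implication holds because $v\leq_g z$ or $v\leq_h z$ would force $z=v$.

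For distinct inner vertices $u,v$, let $I(u,v)=\{k: u\leq_k v\}$. The sets $I(u,v)$ and $I(v,u)$ are nonempty and disjoint, and we call $(I(u,v),I(v,u))$ the \emph{type} of $(u,v)$. A type $(\{i\},\{j\})$ is called \emph{regular}. We denote it by $(i,j)$, and call $\{i,j\}$ its \emph{axis}. By (\ref{equ:path}), the type is irregular if and only if one of the two vertices lies on a path of the other. Given disjoint sets $B,B'$ of inner vertices, $(B,B')$ has a certain type if every pair in $B\times B'$ has this type.

\begin{lemma}\label{lemma:orders}
There are $12$ linear orders on the inner vertices such that the type of $(u,v)$ is determined by how $u$ and $v$ compare in these orders.
\end{lemma}

\begin{proof}
First, we show that the relation ``$u\leq_g v$ and $u\not\leq_h v$'' is transitive on the inner vertices. Suppose that $u\leq_g v\leq_g w$ and $u\leq_h w$. Then $u\in P_k(w)$, so $u$ is on the boundary of $R_g(w)$. As $u\in R_g(v)\subset R_g(w)$, it is also on the boundary of $R_g(v)$. If $u\in P_k(v)$, then $u\leq_h v$. If $u\in P_h(v)$, then $v\leq_h u\leq_h w$. In both cases, one of $(u,v)$ and $(v,w)$ is not in the relation, which proves transitivity.

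Fix $\varepsilon\in\{-1,1\}$. For $u\neq v$, let $c_\varepsilon(u,v)$ be the unique $i\in I(u,v)$ such that $i+\varepsilon\notin I(u,v)$, with indices modulo $3$. Then $c=c_\varepsilon$ colours the ordered pairs with three transitive colours, and $c(u,v)\neq c(v,u)$. Write $u\to v$ if $c(u,v)<c(v,u)$.

We claim that $\to$ is a linear order. Suppose that $u\to v\to w\to u$. The colours $c(u,v),c(v,w),c(w,u)$ belong to $\{1,2\}$, so we may assume that $c(u,v)=c(v,w)$. Then $c(u,w)$ has the same value, and it is larger than $c(w,u)$. Hence this value is $2$, and $c(w,u)=1$. But now $c(w,v)=c(v,u)=3$, which gives $c(w,u)=3$, a contradiction.

The same argument applies to each of the six orderings of the colours. The six resulting linear orders determine $c_\varepsilon(u,v)$ and $c_\varepsilon(v,u)$. Finally, $I(u,v)=\{c_{-1}(u,v),c_1(u,v)\}$.
\end{proof}

\section{Upper bounds --- Proofs of Theorems \ref{thm:shared} and \ref{thm:free_upper}}\label{sect:upper}

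Given linear orders $<_1,\dots,<_r$ on a set, the \emph{sign vector} of a pair $(x,y)$ of distinct elements is the vector in $\{-,+\}^r$ whose $i$-th entry is $+$ if and only if $x<_i y$. The orders in our first construction are lexicographic orders with varying signs, of the kind used by Burkill and Mirsky \cite{BM}. The new point is that planarity lets a shared vertex see only $O(r^2)$ sign vectors.

\begin{proof}[Proof of Theorem \ref{thm:shared}]
Let $D=2^{r-1}$, and let $\sigma_1,\dots,\sigma_D$ be the vectors in $\{-,+\}^r$ with first entry $+$. Let $b=\lceil n^{1/D}\rceil\leq n^{2/D}$, and let $V$ be any $n$-element subset of $[b]^D$. For distinct $x,y\in V$, let $\delta(x,y)$ be the first coordinate in which they differ. Define $<_i$ to be the lexicographic order in which coordinate $j$ is read increasingly if $\sigma_j(i)=+$, and decreasingly otherwise. Then the sign vector of $(x,y)$ is $\pm\sigma_{\delta(x,y)}$, so it determines $\delta(x,y)$. Let $G_i$ be the cube of the path that visits $V$ in the order $<_i$.

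Consider drawings of $G_1,\dots,G_r$ that agree on a set $S$, and let $x\in S$. Suppose that $x$ is neither first nor last in $<_i$. Let $\Delta_i$ be the triangle formed by $x$, its predecessor and its successor in the drawing of $G_i$. The vertices that come before these three form a connected set, so they lie on one side of $\Delta_i$. The same holds for the vertices that come after them. If both sets are nonempty, then they lie on opposite sides. Indeed, each of them contains a vertex adjacent to all three corners. If these two vertices were on the same side, a third such vertex could be put on the other side, giving a planar embedding of $K_{3,3}$.

The sides of the triangles $\Delta_i$ span at most $3r$ lines. Their arrangement has at most $2(3r)^2+1\leq 19r^2=:M$ faces of dimension $0$, $1$ or $2$. Let $y,y'\in S\setminus\{x\}$ be distinct vertices in the same face. Then neither is a corner of a triangle, and they are on the same side of every $\Delta_i$. Therefore $(x,y)$ and $(x,y')$ have the same sign vector. We conclude that for every $x\in S$, the function $\delta(x,\cdot)$ takes at most $M$ values on $S\setminus\{x\}$.

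Any set $S\subset[b]^D$ with this property has at most $b^M$ elements, by induction on $M$. Indeed, if $|S|\geq 2$, then the first coordinate that is not constant on $S$ splits it into at most $b$ parts, and each part has the property with $M-1$ in place of $M$. Thus $|S|\leq b^M\leq n^{76r^2/2^r}$.
\end{proof}

For the second construction, we use the observation of Ravsky and Verbitsky \cite{RV} that a line through many faces of a triangulation gives a long cycle in the dual.

\begin{proof}[Proof of Theorem \ref{thm:free_upper}]
By increasing $C$, we may assume that $r$ and $n$ are large. Let $H$ be the triangulation dual to Tutte's $3$-connected cubic planar graph with no Hamilton cycle \cite{Tutte}. It has $25$ vertices and $46$ faces, and we label the faces by $[46]$. In no drawing of $H$ does a line meet the interior of every face. Otherwise, move the line slightly so that it misses the vertices. As the bounded faces are convex, it then traces out a Hamilton cycle of the dual. Let $H^+$ be the graph on $71$ vertices obtained by adding, for each face, an \emph{apex} adjacent to its three corners.

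There is an absolute constant $\eta>0$ such that for $B=\lfloor 2^{\eta r}\rfloor$, there are maps $f_1,\dots,f_r:[B]\to[46]$ with the following property: every $46$-element subset of $[B]$ is mapped bijectively by some $f_i$. Indeed, random maps fail with probability at most $B^{46}(1-46!/46^{46})^r<1$.

Take a rooted tree with $\lfloor n/71\rfloor$ nodes and height $D\leq\lceil\log_B n\rceil$, in which each node has at most $B$ children, numbered by elements of $[B]$. Assign a separate copy of $H^+$ to each node. To get $G_i$, do the following for every node $p$ and every $j$ such that $p$ has a $j$-th child: join one vertex of that child's copy to the apex of face $f_i(j)$ in the copy of $p$. The new edges are bridges, so $G_i$ is planar. Add at most $70$ isolated vertices to bring the total to $n$.

Let $S$ be free in every $G_i$, and let $p$ be a node. In any drawing of $G_i$, all copies in the subtree of the $j$-th child of $p$ lie in face $f_i(j)$ of the copy of $H$ at $p$. Suppose that $S$ meets the subtrees of $46$ children of $p$. Choose $f_i$ to be bijective on these children, and draw $G_i$ with $S$ on a line. This line meets the interior of every face of $H$, which is impossible. So $S$ meets the subtrees of at most $45$ children of each node. Hence $|S|\leq 71\cdot 2\cdot 45^D+70=O(n^{\log 45/\log B})$, as required.
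\end{proof}

\section{Common free sets --- Proof of Theorem \ref{thm:free}}\label{sect:free}

We first find vertices that are arranged like the leaves of a binary tree, so that in each graph the type of a pair depends only on the level at which it splits. We then build the two connected sets of Lemma \ref{lemma:minor} from the leaves upwards. They follow two of the three families of Schnyder paths. (Schnyder woods were also used to find rooted $K_{2,t}$-minors by Fiorini, Kober, Seweryn and Yuditsky \cite{FKSY}.) A fixed choice of two families works only for two of the three axes, and discarding the levels with the third axis would cost a constant factor in the exponent for each graph. We avoid this by using spare levels to change families on the way up.

\begin{definition}
Let $X$ be a set with $d$ linear orders. A \emph{tree of height $m$} in $X$ is a family $(v_x)_{x\in\{0,1\}^m}$ of distinct elements. For a binary word $p$, let $B_p$ be the set of those $v_x$ for which $p$ is a prefix of $x$. The pairs in $B_{p0}\times B_{p1}$ are said to have \emph{level} $|p|+1$. The tree is \emph{layered} if any two pairs of the same level have the same sign vector.
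\end{definition}

The first half of the next proof, and the notion of a layered tree, are due to \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon \cite{CJRT}. Their passage to a layered tree loses a logarithmic factor in the height, which we cannot afford. For this step we use a counting argument of Pach, Solymosi and Tardos \cite{PST} instead.

\begin{lemma}\label{lemma:layered}
Let $d\geq 5$ and $t\geq 1$. Every set of at least $2^{2d(d+1)t}$ elements with $d$ linear orders contains a layered tree of height $t$.
\end{lemma}

\begin{proof}
Let $m=2dt$. Take $2^{m(d+1)}$ elements and split them into two equal parts $A$ and $A'$. Let $Y$ be the lower half of $A\cup A'$ in the first order. Then $|A\cap Y|=|A'\setminus Y|$ and $|A\setminus Y|=|A'\cap Y|$. So we can replace $A$ and $A'$ by subsets of half the size, one of which precedes the other in the first order. After treating all $d$ orders, both sets have size $2^{(m-1)(d+1)}$, and the sign vector is constant on $A\times A'$. Recursing in both sets, we get a tree $T$ of height $m$ in which the sign vector has a constant value $\sigma_p$ on each $B_{p0}\times B_{p1}$.

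Say that a layered tree of height $j$, formed by elements of $T$, has \emph{signature} $\{(\ell_1,\tau_1),\dots,(\ell_j,\tau_j)\}$ if $\ell_1<\dots<\ell_j$, and its pairs of level $i$ have level $\ell_i$ in $T$ and sign vector $\tau_i$. Let $\Sigma_p$ be the set of signatures that occur inside $B_p$. If $|p|=m$, then $\Sigma_p$ consists of the empty signature. Otherwise, $\Sigma_p$ contains $\Sigma_{p0}\cup\Sigma_{p1}$, and adding $(|p|+1,\sigma_p)$ to a member of $\Sigma_{p0}\cap\Sigma_{p1}$ gives a further member of $\Sigma_p$. Hence $|\Sigma_p|\geq|\Sigma_{p0}|+|\Sigma_{p1}|$, and at least $2^m$ signatures occur in $T$.

The number of subsets of $[m]\times\{-,+\}^d$ of size at most $t$ is at most
$$\left(\frac{em2^d}{t}\right)^t=(2ed\cdot 2^d)^t<4^{dt}=2^m.$$
So there is a layered tree of height more than $t$. Fixing its surplus coordinates finishes the proof.
\end{proof}

For the next three lemmas, fix a triangulation together with its Schnyder paths. To keep the two connected sets apart, we confine each of them to a cone.

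\begin{definition}
Given a set $B$ of inner vertices, the \emph{cone} $C_k(B)$ is the set of vertices $z$ for which there are $u,u',u''\in B$ with
$$u\leq_k z,\qquad z\leq_g u',\qquad z\leq_h u''.$$
A set $S\subset B$ is \emph{$g$-flanked in $B$} if there are disjoint connected sets $F_h\subset C_h(B)\setminus S$ and $F_k\subset C_k(B)\setminus S$ such that $a_h\in F_h$, $a_k\in F_k$, and every vertex of $S$ has a neighbour in both. We call $F_h$ and $F_k$ the \emph{flanks}.
\end{definition}

Cones grow with $B$, so $S$ remains $g$-flanked when $B$ is enlarged. By (\ref{equ:path}), we have $P_k(v)\subset C_k(\{v\})$. Therefore a single inner vertex $v$ is $g$-flanked in $\{v\}$ for every $g$, with flanks $P_h(v)-v$ and $P_k(v)-v$.

\begin{lemma}\label{lemma:cones}
Suppose that $(B,B')$ has regular type $(i,j)$.
\begin{itemize}
\item[(i)] No cone of $B$ meets $B'$, and no cone of $B'$ meets $B$.
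\item[(ii)] If $k\neq h$ and $C_k(B)$ meets $C_h(B')$, then $(i,j)=(k,h)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z\in B'\cap C_k(B)$, then $z\leq_g u'$ and $z\leq_h u''$ for some $u',u''\in B$. This gives $g=j=h$, which is impossible. The other half of (i) is symmetric.

If $z\in C_k(B)\cap C_h(B')$, then $u\leq_k z\leq_k v$ for some $u\in B$ and $v\in B'$, so $i=k$. In the same way, $j=h$.
\end{proof}

The first of our two operations merges flanked sets.

\begin{lemma}\label{lemma:merge}
Suppose that $(B,B')$ has a regular type whose axis contains $g$. If $S$ is $g$-flanked in $B$ and $S'$ is $g$-flanked in $B'$, then $S\cup S'$ is $g$-flanked in $B\cup B'$.
\end{lemma}

\begin{proof}
Let $F_h,F_k$ and $F_h',F_k'$ be the respective flanks. The set $F_h\cup F_h'$ is connected, as both parts contain $a_h$, and similarly for $F_k\cup F_k'$. These two sets avoid $S\cup S'$ by Lemma \ref{lemma:cones}(i). The axis is not $\{h,k\}$, so they are disjoint by Lemma \ref{lemma:cones}(ii).
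\end{proof}

The second operation uses one additional vertex to turn a flank towards the third outer vertex.

\begin{lemma}\label{lemma:turn}
Suppose that $S$ is $g$-flanked in $B$, and that $(B,\{w\})$ has type $(k,g)$. Then $S$ is $k$-flanked in $B\cup\{w\}$.
\end{lemma}

\begin{proof}
Let $F_h,F_k$ be the flanks. We keep $F_h$, and replace $F_k$ by
$$F_g=(F_k\cap R_k(w))\cup P_g(w).$$
The path $P_g(w)$ contains $a_g$ and lies in $C_g(\{w\})$. By Lemma \ref{lemma:cones}, it avoids both $B$ and $C_h(B)$. Hence $F_g$ is disjoint from $S$ and from $F_h$.

Let $z\in F_k\cap R_k(w)$. Then $z\leq_k w$, and $z\leq_h u$ for some $u\in B$. Since $I(w,u)=\{g\}$, we cannot have $w\leq_h z$. In particular $z\neq w$, and $z\notin P_h(w)$ by (\ref{equ:path}). As $z\neq w$, we cannot have $w\leq_k z$ either. Therefore $w\leq_g z$, which shows that $z\in C_g(B\cup\{w\})$. So $F_g$ lies in the required cone.

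Next, follow a path in $F_k$ from $z$ to $a_k$. As $a_k\notin R_k(w)$, this path leaves $R_k(w)$. The vertex from which it first leaves is on the boundary $P_g(w)\cup P_h(w)$. By the previous paragraph, this vertex is not on $P_h(w)$, so it is on $P_g(w)$. This proves that $F_g$ is connected.

Finally, every $s\in S$ satisfies $I(s,w)=\{k\}$, so it lies in the interior of $R_k(w)$. Thus all its neighbours lie in $R_k(w)$, and its neighbour in $F_k$ belongs to $F_g$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $K=2500r^5$. We may assume that $\frac14n^{1/K}>1$, as a single vertex is free. Extend the graphs to triangulations $G_1,\dots,G_r$, and fix Schnyder paths in each. Delete the at most $3r$ vertices that are outer in some $G_i$. On the remaining vertices, the union of the graphs has average degree less than $6r$. By Tur\'an's theorem, it has an independent set $X$ with
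$$|X|\geq\frac{n-3r}{6r+1}\geq\frac{n}{14r}\geq 2^{-K}n.$$
Let $t$ be the largest integer with $2^{Kt}\leq|X|$. Then $2^t\geq\frac14n^{1/K}>1$, and it is enough to find a common free set $S\subset X$ of size $2^t$.

Equip $X$ with the $d=12r$ linear orders given by Lemma \ref{lemma:orders} for the $r$ graphs. As $2d(d+1)(r+1)(3r^2+1)\leq K$, Lemma \ref{lemma:layered} gives a layered tree of height $(r+1)(3r^2+1)t$ in $X$. In each graph, all pairs of the same level have the same type, which we call the type of the level.

\medskip
\noindent\emph{Irregular levels.} Suppose that level $\ell$ is irregular in $G_i$, and let $|p|=\ell-1$. By (\ref{equ:path}), one of $B_{p0}$ and $B_{p1}$ lies on a single path $P_g(u)$. Every later level contains a pair from this set. So by (S1), every pair of a later level also has one of its vertices on the path $P_g$ of the other, with the same $g$. In particular, the irregular levels of $G_i$ form a final segment.

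Divide the levels into $r+1$ intervals of equal length. For each graph, at most one interval contains both regular and irregular levels. Choose an interval for which this happens in no graph, and fix all coordinates outside it. We get a layered tree of height $(3r^2+1)t$, to which the notation $B_p$ refers from now on. Each graph is of one of two kinds: either all levels are regular, or there is a $g$ such that of any two vertices of the tree, one lies on the path $P_g$ of the other.

In a graph of the second kind, every subset $S$ of the tree is free. Indeed, let $u,v\in S$ be distinct, and suppose that $P_k(u)$ meets $P_h(v)$. Then $u\leq_k v$ and $v\leq_h u$ by (\ref{equ:path}). But $v\in P_g(u)$ implies $v\leq_k u$, and $u\in P_g(v)$ implies $u\leq_h v$, so we get a contradiction in both cases. Hence the sets $\bigcup_{s\in S}(P_h(s)-s)$ and $\bigcup_{s\in S}(P_k(s)-s)$ are disjoint from each other and from $S$, and Lemma \ref{lemma:minor} applies. It remains to choose $S$ so that it is free in the graphs of the first kind.

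\medskip
\noindent\emph{Choosing the set.} Divide the levels into $t$ consecutive blocks of length $3r^2+1$. Call a level \emph{early} for a graph of the first kind if fewer than $r$ previous levels of its block have the same axis in this graph. In each block, at most $3r$ levels are early for a given graph. So the $j$-th block contains a level $\ell_j$ that is early for no graph. We can then greedily assign to each graph $G$ of the first kind a level $b_j(G)<\ell_j$ of this block that has the same axis in $G$ as $\ell_j$, so that different graphs receive different levels.

Fix such a graph $G$, and let $A_j$ be the axis of $\ell_j$ in $G$. Any two axes intersect, so we can choose $g_j\in A_j\cap A_{j+1}$ for $j<t$, and $g_t\in A_t$. Suppose that $j<t$ and $g_j\neq g_{j+1}$. Then level $b=b_{j+1}(G)$ has axis $A_{j+1}=\{g_j,g_{j+1}\}$. Hence there is an $\varepsilon\in\{0,1\}$ such that
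\begin{equation}\label{equ:side}
(B_{p\varepsilon},B_{p(1-\varepsilon)})\ \mbox{ has type }\ (g_j,g_{j+1})\ \mbox{ in $G$ for every $p$ of length $b-1$.}
\end{equation}
We fix coordinate $b$ to be $\varepsilon$. Do this for all $G$ and $j$. No coordinate is fixed twice. Fix all other coordinates, except for $\ell_1,\dots,\ell_t$, to be $0$. Call a word \emph{admissible} if it respects the fixed coordinates, and let $S$ be the set of the $2^t$ vertices $v_x$ with $x$ admissible.

\begin{claim}
Let $G$ be of the first kind, let $j\in[t]$, and let $p$ be an admissible word of length $\ell_j-1$. Then $S\cap B_p$ is $g_j$-flanked in $B_p$.
\end{claim}

\begin{proof}
We use downward induction on $j$. As $g_j\in A_j$, by Lemma \ref{lemma:merge} it is enough to show that $S\cap B_{p'}$ is $g_j$-flanked in $B_{p'}$ for both $p'\in\{p0,p1\}$. If $j=t$, then this set is a single vertex, and we are done.

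Otherwise, let $q$ be the unique admissible extension of $p'$ of length $\ell_{j+1}-1$. Then $S\cap B_{p'}=S\cap B_q$, and this set is $g_{j+1}$-flanked in $B_q$ by induction. If $g_j=g_{j+1}$, there is nothing more to prove. If not, let $w$ be a vertex of the tree whose word first differs from $q$ in coordinate $b_{j+1}(G)$. As $\ell_j<b_{j+1}(G)<\ell_{j+1}$, such a vertex exists and lies in $B_{p'}$. By (\ref{equ:side}), the pair $(B_q,\{w\})$ has type $(g_j,g_{j+1})$. So Lemma \ref{lemma:turn} shows that $S\cap B_q$ is $g_j$-flanked in $B_q\cup\{w\}\subset B_{p'}$.
\end{proof}

There is only one admissible word of length $\ell_1-1$, so the case $j=1$ gives two flanks for the whole of $S$. Since $S$ is independent, it is free in $G$ by Lemma \ref{lemma:minor}.
\end{proof}

\section{Shared sets --- Proof of Theorem \ref{thm:main}}\label{sect:main}

The upper bound in Theorem \ref{thm:main} is given by Theorem \ref{thm:shared}. The lower bound is a consequence of the next statement, in which the positions are prescribed.

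\begin{theorem}\label{thm:untangle}
Let $G_1,\dots,G_r$ be planar graphs on a common set $V$ of $n$ vertices, and let $\varphi:V\to\mathbb{R}^2$ be injective. Then there is a set $S\subset V$ of size at least $\frac14n^{1/(2500r^52^r)}$ such that each $G_i$ has a drawing that agrees with $\varphi$ on $S$.
\end{theorem}

\begin{proof}
After a rotation, we may assume that the points $\varphi(v)$ have distinct $x$-coordinates. Let $S_0$ be the common free set given by Theorem \ref{thm:free}, and fix a free ordering of $S_0$ in each graph. For $i=1,\dots,r$, the Erd\H{o}s--Szekeres theorem gives a subset $S_i\subset S_{i-1}$ of size at least $\sqrt{|S_{i-1}|}$ on which the $x$-coordinate is monotone with respect to the $i$-th ordering. Let $S=S_r$. Listed from left to right, $S$ is a subsequence of each free ordering or of its reversal. So it is a free sequence in every $G_i$, and the required drawings exist. Finally,
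$$|S|\geq|S_0|^{1/2^r}\geq\tfrac14n^{1/(2500r^52^r)}.\qedhere$$
\end{proof}

\end{document}
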